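# Multi-stability of mixed states in a neural network storing hierarchical patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study symmetric mixed states of a Hebbian associative memory that stores an extensive number of hierarchically correlated patterns. Toya, Fukushima, Kabashima and Okada found, by self-consistent signal-to-noise analysis (SCSNA) and simulation, that two such states can coexist. We prove this bi-stability for the network itself when the clusters are large. Each state traps the synchronous dynamics and is surrounded by an extensive energy barrier. A single equation involving a theta function gives the bi-stable region and the first-order transition inside it. We then show that two is not the limit: for every $k\ge2$, there is a $k$-stage hierarchy in which $k$ symmetric mixed states of the same cluster coexist. Finally, we prove that the SCSNA equations of the two-stage model have a bi-stable region for every odd cluster size $s\ge3$.

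## I. Introduction

In a distributed memory, related items are represented by nearby patterns. If a group of such patterns is stored by the Hebbian rule, their majority vote can also become stable. Amari interpreted this mixed state as a concept [1], and Fontanari studied its role in generalization from examples [2]. It is natural to ask how many different concepts a network can form from one group.

At finite loading, the symmetric mixture of a given group is the majority pattern [3]. Toya et al. [4] discovered that extensive loading changes this. The SCSNA equations [5] for a two-stage hierarchy have two symmetric solutions with different cross-talk noise. They solved the equations numerically for clusters of $s=3$ and $5$ patterns and observed hysteresis in simulations. They inferred bi-stability for general $s$ from graphs, and suggested that it persists in more complex hierarchies. Callegaris and Kabashima [6] recently derived a dynamical mean-field theory for this model and used it to study numerically which of the two states is selected. Stojnic [7] estimated the capacity for retrieving the ancestor of a cluster.

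Rigorous work has addressed other questions. Newman [8] and Komlós and Paturi [9] established energy barriers and basins of attraction at small positive loading, and Löwe [10] treated correlated memories. Gayrard [11] constructed mixed fixed points for $O(N/\log N)$ independent patterns. Ali et al. [12] determined the free energy for independent patterns. To our knowledge, the coexistence found in [4] has not been proved, and no more than two symmetric states of one cluster have been reported.

This paper proves the coexistence and shows that the number of coexisting states is unbounded. We first approximate the energy landscape near the majority pattern, uniformly in an extensive number of overlaps. No replica or self-consistency assumption is used. Every stable root of the resulting one-variable equation gives an attractor of the network (Theorem 1). We solve this equation for two stages (Theorem 2), and show that each further stage can add a stable root (Theorem 3). These three theorems require large clusters. Theorem 4 covers every odd $s\ge3$, at the level of the SCSNA equations.

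## II. Model

The neurons $x_i=\pm1$, $1\le i\le N$, are updated synchronously:
$$x_i'=\operatorname{sgn}\Big(\sum_{j\ne i}J_{ij}x_j\Big),\qquad \operatorname{sgn}(0)=1. \tag{1}$$

The patterns form $p=\lfloor\alpha N\rfloor$ independent clusters, where $\alpha$ is the loading rate. Each cluster is a tree of depth $L$ whose root has independent unbiased components. A node at level $\ell-1$ has $s_\ell$ children. Independently, each component of a child copies that of its parent with probability $(1+b_\ell)/2$ and is reversed otherwise. Only the $n=s_1\cdots s_L$ leaves are stored. This is an $(L+1)$-stage hierarchy, and $L=1$ is Model 1 of [4].

All $s_\ell$ are odd. Put $s=s_1$, $D_\ell=s_{\ell+1}\cdots s_L$ and $D=D_1$, so that $n=sD$. The $D$ leaves below a node of level 1 form a *block*. For $L=1$ we have $D=1$.

Let $P=pn$, and let $X_i\in\{\pm1\}^P$ list the stored components at neuron $i$. The couplings, overlaps and energy are
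$$J_{ij}=\frac{X_i\cdot X_j}{N},\qquad w(x)=\frac1N\sum_iX_ix_i,\qquad \mathcal H(x)=-\frac12\sum_{i\ne j}J_{ij}x_ix_j=-\frac N2|w(x)|^2+\frac P2 .$$

Let $e\in\mathbb R^P$ be the indicator of the first cluster and $S_i=e\cdot X_i$. The majority pattern is $\eta_i=\operatorname{sgn}S_i$. Its mean overlap with each leaf of that cluster is $m_0=\mathrm E|S|/n$.

Let $Z$ be a standard normal variable, with density $\varphi$ and distribution function $\Phi$. In Theorems 1–3 we fix $L$, $s_2,\dots,s_L$ and positive numbers $c,\gamma,\omega_2,\dots,\omega_L$, and set
$$b_1=\frac c{\sqrt s},\qquad \frac{1-b_\ell}2=\frac{\omega_\ell}{s_1\cdots s_\ell}\quad(\ell\ge2),\qquad \alpha=\Big(\frac{a\gamma}{n}\Big)^2,\qquad a=\mathrm E|Z+c|. \tag{2}$$
Thus $\omega_\ell$ is the mean number of reversals at level $\ell$, per neuron and cluster.

We take $s$ large but fixed and let $N\to\infty$, so the loading is extensive. "With high probability" refers to this limit. Constants $C$ do not depend on $s$ or $N$. The symbol $\varepsilon_s$ denotes positive deterministic quantities that tend to zero as $s\to\infty$. Both may depend on the fixed parameters.

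## III. A reduced energy landscape

We measure overlaps relative to the symmetric mixture:
$$y(x)=\frac{w(x)}{m_0}-e,\qquad g=y(\eta).$$
For $y\in\mathbb R^P$, let $y_\mu$ be its part in cluster $\mu$, and put $\|y\|_3=(\sum_\mu|y_\mu|^3)^{1/3}\le|y|$. In a symmetric mixed state every $|y_\mu|$ is small, although $|y|$ is not.

Define $\psi_k(z)=|k+z|-(k+z)\operatorname{sgn}k$ and
$$G(y)=\frac1{m_0N}\sum_i\psi_{S_i}(X_i\cdot y),\qquad \Psi(y)=g\cdot y-\frac{|y|^2}2+G(y).$$
With $u_i=S_i+X_i\cdot y$, every state $x$ satisfies
$$\Delta(x,y):=G(y)-(y(x)-g)\cdot(e+y)=\frac1{m_0N}\sum_i(|u_i|-x_iu_i)\ge0. \tag{3}$$
The rescaled negative energy is
$$\mathcal E(x):=\frac{\mathcal H(\eta)-\mathcal H(x)}{Nm_0^2}+\frac{|g|^2}2=\frac{|y(x)|^2}2+e\cdot(y(x)-g).$$
Substitution gives, for all $x$ and $y$,
$$\mathcal E(x)=\Psi(y)-\Delta(x,y)+\tfrac12|y-y(x)|^2. \tag{4}$$
The random function $G$ therefore controls both the dynamics and the energy. Uniform approximation of such a function of the overlaps is a method of Bovier and Gayrard [13]. Here we need it at a noise level comparable to $m_0$, where the feedback of the cross-talk is of order one.

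The limit of $G$ depends on the law of $S$ near zero. Let $V=2\sum_{\ell\ge2}D_\ell V_\ell$, where the $V_\ell$ are independent and $V_\ell$ is a sum of a Poisson($\omega_\ell$) number of fair signs. For $L=1$, put $V=0$. Let $q_k=\Pr(D+V\equiv k \bmod 2D)$, which vanishes for even $k$. Define
$$\vartheta(t)=\frac{2D}t\sum_{k\in\mathbb Z}q_k\varphi(k/t)
=1+2\sum_{j\ge1}(-1)^j\exp\Big[-\sum_{\ell\ge2}\omega_\ell\Big(1-\cos\frac{2\pi jD_\ell}D\Big)-\frac{\pi^2j^2t^2}{2D^2}\Big], \tag{5}$$
where the second equality is Poisson summation. Put $\kappa=2\varphi(c)/a$. Then
$$\frac1\kappa=1+\frac{c\,(2\Phi(c)-1)}{2\varphi(c)}=1+c^2+\frac{c^4}3+\frac{c^6}{15}+\cdots>1+c^2. \tag{6}$$

Let $\Pi$ be the orthogonal projection onto vectors that are constant on each block and sum to zero in each cluster. Let $\Pi'$ project onto vectors that are constant on each cluster and vanish on the first. Set
$$Q=D\Pi+D(1+c^2)\Pi',\qquad \|y\|_Q^2=y\cdot Qy,\qquad G_0(y)=\frac\kappa D\int_0^{\|y\|_Q}u\,\vartheta(u)\,du .$$

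**Proposition.** *Fix $R>0$. For all large odd $s$, the following statements hold with high probability.*

*(a) For all $|y|\le R$, we have $|G(y)-G_0(y)|\le\varepsilon_s+C\|y\|_3$. If also $\|y\|_Q\ge1/R$, the bound improves to $\varepsilon_s+C\|y\|_3^3$.*

*(b) $\big||g|-\gamma/\sqrt D\big|+|g-\Pi g|+\|g\|_3\le\varepsilon_s$.*

*(c) If $|y(x)|\le R$, then the update $x'$ satisfies $\Delta(x',y(x))\le\varepsilon_s$ and differs from $\eta$ at no more than $\varepsilon_sN$ neurons.*

*(d) If two states differ at $k$ neurons, the squared distance between their vectors $y$ is at most $Csk/N$.*

Appendix A gives the proof. Replacing $G$ by $G_0$ in $\Psi$ and looking for stationary points along $g$ leads to
$$A(t):=t\,[1-\kappa\vartheta(t)]=\gamma. \tag{7}$$
In the language of the SCSNA, $t$ is the ratio of the cross-talk amplitude to the overlap. We call a root $t>0$ of (7) *stable* if
$$A'(t)>0,\qquad (1+c^2)\,\kappa\,\vartheta(t)<1. \tag{8}$$
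For any root, put $y^t=(t/\sqrt D)\,\Pi g/|\Pi g|$.

## IV. Results

We first show that stable roots describe attractors of the network (1).

**Theorem 1.** *Let $t$ be a stable root, and put $\rho(x)=|y(x)-y^t|$. For every sufficiently small $r>0$, there are $\theta<1$ and $\delta>0$ with the following property. For all large odd $s$, with high probability, the set $\mathcal B=\{x:\rho(x)\le r\}$ satisfies:*

*(i) $\rho(x')\le\theta\rho(x)+\varepsilon_s$ for every $x\in\mathcal B$. In particular, the dynamics never leaves $\mathcal B$.*

*(ii) $\mathcal B$ contains a fixed point $x^t$ of (1) that minimizes $\mathcal H$ on $\mathcal B$, and $\rho(x^t)\le\varepsilon_s$.*

*(iii) Every path of single flips from $x^t$ that leaves $\mathcal B$ reaches an energy of at least $\mathcal H(x^t)+\delta N/s$.*

*(iv) The energy of the fixed point is*
$$\mathcal H(x^t)=\mathcal H(\eta)+\frac{a^2N}{n}\Big[\int_0^t(A(u)-\gamma)\,du+\frac{\gamma^2}2+O(\varepsilon_s)\Big].$$

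The proof is in Appendix B. The state $x^t$ is a symmetric mixed state. Its overlaps with all leaves of the first cluster are $m_0(1+O(\varepsilon_s))$, and every other overlap is $O(\varepsilon_sm_0)$. The squares of the other overlaps sum to $m_0^2(t^2/D+O(\varepsilon_s))$, so different roots give different amounts of cross-talk. For small $r$ their sets $\mathcal B$ are disjoint. By part (d) of the Proposition, their fixed points differ at an extensive number of neurons.

Next we consider the two-stage model. For $L=1$,
$$t\vartheta(t)=4\sum_{k=1,3,5,\dots}\varphi(k/t).$$
Let $f=(t\vartheta)'$ and $f_*=\max f$, and let $c_*$ solve $1/\kappa(c_*)=f_*$. The term $k=1$ gives $f_*\approx12\sqrt3\,\varphi(\sqrt3)\approx1.85$, and (6) then gives $c_*\approx0.82$.

**Theorem 2.** *Let $L=1$.*

*(i) If $0<c<c_*$, then $A$ has one local maximum value $\gamma_+$ and one local minimum value $\gamma_-$, with $0<\gamma_-<\gamma_+$. For $\gamma_-<\gamma<\gamma_+$ there are exactly two stable roots $t_1<t_2$. Hence the network is bi-stable, in the sense of Theorem 1, for all large odd $s$.*

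*(ii) There is a unique $\gamma_M\in(\gamma_-,\gamma_+)$ at which $\int_{t_1}^{t_2}(A-\gamma)\,du=0$. For large $s$, the state $x^{t_1}$ has the lower energy if $\gamma<\gamma_M$, and $x^{t_2}$ has the lower energy if $\gamma>\gamma_M$. The two limiting energies cross with different slopes.*

*(iii) If $c\ge c_*$, or if $c<c_*$ and $\gamma\notin[\gamma_-,\gamma_+]$, then (7) has only one root.*

*(iv) For any $c,\gamma,R,\delta>0$ there is $\delta'>0$ such that the following holds for all large odd $s$, with high probability. Every fixed point with $|y(x)|\le R$ and $\max_\mu|y_\mu(x)|\le\delta'$ satisfies $|y(x)-y^t|\le\delta$ for some root $t$ of (7).*

Parts (iii) and (iv) show that the region in (i) is sharp for symmetric states with bounded noise-to-overlap ratio. In the original variables, it is
$$b_1\sqrt s<c_*,\qquad a^2\gamma_-^2<\alpha s^2<a^2\gamma_+^2 .$$
Part (ii) is the first-order transition between the two mixed states.

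A deeper hierarchy can support more states.

**Theorem 3.** *For every $L\ge1$ there are odd $s_2,\dots,s_L$ and a nonempty open set of parameters $(c,\gamma,\omega_2,\dots,\omega_L)$ for which (7) has at least $L+1$ stable roots. For each such choice and all large odd $s$, with high probability, the network has $L+1$ coexisting symmetric mixed states of the first cluster. Each has properties (i)–(iv) of Theorem 1.*

Theorems 2 and 3 are proved in Appendix C.

Finally, we leave the scaling (2) and return to the two-stage model with arbitrary $s$ and $b=b_1$. For a symmetric state with overlap $m$, the SCSNA equations of [4] read
$$m=\frac1s\,\mathrm E\Big[S\operatorname{erf}\frac{mS}{\sqrt2\,\sigma}\Big],\qquad U=\frac2\sigma\,\mathrm E\,\varphi\Big(\frac{mS}\sigma\Big),\qquad \sigma^2=\alpha\sum_{\nu=1}^s\frac{\lambda_\nu^2}{(1-\lambda_\nu U)^2}, \tag{9}$$
where $\lambda_1=1+(s-1)b^2$ and $\lambda_\nu=1-b^2$ for $\nu\ge2$. Solutions with $m>0$ and $\lambda_1U<1$ are parametrized by $t=\sigma/m$, which determines a loading rate $\alpha(t)$.

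**Theorem 4.** *For every odd $s\ge3$, there is an open set of $(b,\alpha)$, meeting the line $b^2=1/(2(s-1))$, on which (9) has two distinct solutions with $m>0$, $\lambda_1U<1$ and $\alpha'(t)>0$. At both solutions, the linearized overlap equations contract every perturbation of the $s$ overlaps that sums to zero.*

The proof is in Appendix D.

## V. Discussion

Toya et al. attributed bi-stability to the hierarchy together with the dependence of the noise on the susceptibility. Equation (7) identifies a further ingredient, the discreteness of the signal $S$. At low noise, the neurons with $|S_i|=1$ follow the majority and the susceptibility is small. When the noise reaches the lattice spacing, these neurons begin to respond, and their response amplifies the noise. A Gaussian approximation of $S$, which is common for large clusters [14], replaces $\vartheta$ by 1 and leaves a single root. In a deeper tree, each level adds a coarser, weakly visible lattice to the law of $S$. Each lattice can produce another fold of $A$, which is the mechanism of Theorem 3.

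The results have several limits. Theorems 1–3 give no explicit threshold for $s$. For $s=3$ and $5$ we have only Theorem 4, which concerns the SCSNA equations and does not prove that they describe the network. The transition in Theorem 2 is between two metastable states, and we make no claim about the ground state. Theorem 3 uses correlations close to one at the lower levels, and we do not know whether $L+1$ is the largest possible number of stable roots.

## Appendix A: Proof of the Proposition

We use four standard facts.

- **(F1)** A sum of $k$ independent integer-valued variables, none having an atom above $3/4$, has no atom above $C/\sqrt k$. This is the Kolmogorov–Rogozin inequality [15].
- **(F2)** If the $Y_\mu$ are independent and centered with total variance $v^2$, and $h$ is 1-Lipschitz, then $|\mathrm Eh(\sum Y_\mu)-\mathrm Eh(vZ)|\le3v^{-2}\sum\mathrm E|Y_\mu|^3$ [16].
- **(F3)** If the $X_i\in\mathbb R^P$ are i.i.d., $P\le N$, and $\mathrm Ee^{X\cdot y}\le e^{C|y|^2}$ for all $y$, then with high probability $\sum_i(X_i\cdot y)^2\le C'N|y|^2$ for all $y$ [17].
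- **(F4)** If $\mathrm E|W|^k\le k!\,C^kv$ for all $k\ge2$, the mean of $N$ independent copies of $W$ deviates from $\mathrm EW$ by more than $u$ with probability at most $2\exp[-Nu^2/(C'(v+u))]$. This is Bernstein's inequality [18].

**1. Moments.** We drop the neuron index. In a cluster, block $j$ is $\xi_j=\sigma_j\tau_j\in\{\pm1\}^D$. Given the root, the level-1 signs $\sigma_j$ are independent with mean $\pm c/\sqrt s$. The vectors $\tau_j$ are i.i.d. and independent of these signs and the root, and $\Pr(\tau_j\ne\mathbf 1)\le C/s$.

Hoeffding's lemma, applied first to the blocks and then to the roots, gives
$$\mathrm Ee^{X\cdot y}\le e^{D(1+c^2)|y|^2/2}.$$
Since $P\le CN/s$, (F3) applies. The central limit theorem and bounded second moments give $\sqrt s\,m_0\to a$. Together with (F3), this proves (d).

The covariance matrix $B$ of a cluster has entries $1+O(1/s)$ within blocks and $c^2/s+O(1/s^2)$ between blocks. Hence, on each cluster $\mu\ge2$,
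$$\|B-Q\|_{\rm op}=O(1/s). \tag{A1}$$

Let $|y|\le R$ and $Y=X\cdot y$. Let $n_*$ count the blocks of the first cluster with $\tau_j\ne\mathbf 1$. Then, uniformly in $k$,
$$\mathrm E[1+n_*+Y^4;\,S=k]\le C/\sqrt s. \tag{A2}$$
To see this, split the blocks of the first cluster into two nearly equal halves, and split $n_*$ and $Y$ accordingly. For the contribution of one half, condition on that half and the root, and apply (F1) to the sum over the other half. The other clusters are independent of $S$.

**2. The law of $S$ near zero.** For each fixed $k$,
$$\sqrt s\,\Pr(S=k)\to2\varphi(c)\,q_k. \tag{A3}$$
Indeed, write $S=DK+W$, with $K=\sum_j\sigma_j$ and $W=\sum_j\sigma_j(\tau_j\cdot\mathbf 1-D)$. The numbers of reversals at levels $\ell\ge2$ converge to independent Poisson variables. Two reversals share a block with probability $O(1/s)$, and an isolated reversal at level $\ell$ adds $-2D_\ell\sigma_j$ to $W$. Thus $W\to V$ in law.

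Condition on the root, on all $\tau_j$, and on the signs of the $n_*$ exceptional blocks. This fixes $W$. For bounded $n_*$, the de Moivre–Laplace theorem shows that $S=k$ has probability $(2\varphi(c)+o(1))/\sqrt s$ if $(k-W)/D$ is an odd integer. Otherwise the probability is zero. By (A2), the event $n_*>M$ contributes at most $C/M$ to the left side of (A3). Letting $M\to\infty$ proves (A3).

**3. Decoupling $Y$ from $S$.** We use a coupling in the manner of Hájek [19]. Draw an independent sum $K'$ of $s$ fair signs. Flip $|K-K'|/2$ uniformly chosen $\sigma_j$ of the appropriate sign, obtaining a vector $\sigma'$ with sum $K'$. Given $(S,K,K')$, the law of $\sigma'$ is permutation invariant. Hence $\sigma'$ consists of i.i.d. fair signs and is independent of $S$.

Put $d_j=\xi_j-\sigma_j'\mathbf 1$. At most $n_*+|K-K'|/2$ of these vectors are nonzero, and $|K|\le|k|+2n_*$ on $\{S=k\}$. Exchangeability and (A2) give
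$$\mathrm E[|d_1|^2;\,S=k]\le C_k/s .$$

Write the blocks of $y_1$ as $\bar z+z_j$, where $\sum_jz_j=0$ and $|\bar z|\le R/\sqrt s$. Define $Y'$ by replacing the first cluster's contribution to $Y$ with $\sum_j(z_j\cdot\mathbf 1)\sigma'_j$. Then $Y'$ is independent of $S$, and
$$Y-Y'=\sum_jz_j\cdot d_j+\bar z\cdot\sum_j\xi_j .$$
Since the $d_j$ are exchangeable on $\{S=k\}$ and $\sum z_j=0$,
$$\mathrm E\Big[\Big(\sum_jz_j\cdot d_j\Big)^2;S=k\Big]=\sum_j\mathrm E\big[(z_j\cdot d_1)^2-(z_j\cdot d_1)(z_j\cdot d_2);S=k\big]\le C_k/s .$$
On the same event, $|\bar z\cdot\sum_j\xi_j|\le C(|k|+n_*)/\sqrt s$. Cauchy–Schwarz and (A2) now give
$$\mathrm E[|Y-Y'|;\,S=k]\le C_ks^{-3/4}. \tag{A4}$$

**4. The mean of $G$.** For odd $k$, the function $\psi_k$ is 2-Lipschitz, and
$$0\le\psi_k(z)\le2|z|\,1_{\{|z|>|k|\}}\le2z^4/|k|^3 .$$
By (A2), the terms $|k|>M$ contribute at most $C/M^2$ to $\sqrt s\,\mathrm E\psi_S(Y)$. The same bound holds for the tail of $\sum_kq_k\mathrm E\psi_k(Y')$. Apply (A3) and (A4) to the remaining terms and let $M\to\infty$. Uniformly in $|y|\le R$ and $N$, we obtain
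$$\mathrm E\psi_S(Y)/m_0=\kappa\,\mathrm EF(Y')+O(\varepsilon_s),\qquad F=\sum_kq_k\psi_k .$$

The measure $F''=2\sum_kq_k\delta_{-k}$ is periodic with mean density $1/D$. Therefore $F(z)-z^2/(2D)$ is Lipschitz. The variable $Y'$ is a sum of independent centered cluster contributions, whose third absolute moments are at most $C|y_\mu|^3$. By (A1), its variance is $v^2=\|y\|_Q^2+O(1/s)$. Using (F2) and the trivial bound $Cv$, we get
$$|\mathrm EF(Y')-\mathrm EF(vZ)|\le C\min\{\|y\|_3^3/v^2,\;v\}\le C\|y\|_3 .$$
Gaussian integration by parts gives $\frac d{dv}\mathrm EF(vZ)=v\vartheta(v)/D$. Since $\vartheta$ is bounded, $\kappa\,\mathrm EF(vZ)=G_0(y)+O(1/s)$. This proves both bounds in (a) with $G(y)$ replaced by $\mathrm E\psi_S(Y)/m_0$.

**5. Uniform concentration.** By (A2),
$$\Pr(|Y|>|S|)\le\sum_{k\text{ odd}}k^{-4}\,\mathrm E[Y^4;S=k]\le C/\sqrt s .$$
Cauchy–Schwarz and the sub-Gaussian bound then give $\mathrm E\psi_S(Y)^k\le k!\,C^ks^{-1/4}$. By (F4), $m_0G(y)$ differs from its mean by more than $s^{-3/5}$ with probability at most $2\exp(-Ns^{-19/20}/C)$.

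The ball $|y|\le R$ has a $1/s$-net of size at most $\exp(CNs^{-1}\log s)$. For large $s$, a union bound over this net succeeds. By (F3), both $m_0G$ and its mean are $C$-Lipschitz. Thus $G$ is uniformly within $Cs^{-1/10}$ of its mean, which completes (a).

**6. Proof of (b).** Each $g_\mu$ is centered, and $\mathrm E|g_\mu|^4=O(N^{-2})$ at fixed $s$. Hence $\|g\|_3\to0$ in probability. By sign symmetry, the $g_\mu$ with $\mu\ge2$ are i.i.d., with covariance $B/(m_0^2N)$. Chebyshev's inequality gives
$$|\Pi g|^2\to\frac{\alpha\operatorname{tr}(\Pi B)}{m_0^2},\qquad |g-\Pi g|^2\to\frac{\alpha\,[n-\operatorname{tr}(\Pi B)]}{m_0^2},$$
where the traces are over one cluster. By (A1), $\operatorname{tr}(\Pi B)=n-O(1)$. The two limits are therefore $\gamma^2/D+O(\varepsilon_s)$ and $O(1/s)$.

**7. Proof of (c).** Take $y=y(x)$. The field in (1) is $m_0(u_i-\chi x_i)$, where $\chi=P/(Nm_0)\le C/\sqrt s\le1$. A neuron contributes to $\Delta(x',y)$ only if $|u_i|\le\chi$. If this holds, or if $x'_i\ne\eta_i$, then $|S_i|\le|X_i\cdot y|+1$.

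By (A2) and the law of large numbers, at most $Cs^{-1/3}N$ neurons have $|S_i|\le s^{1/6}+1$. By (F3), at most $Cs^{-1/3}N$ have $|X_i\cdot y|>s^{1/6}$. Thus $x'$ differs from $\eta$ at no more than $Cs^{-1/3}N$ neurons, and
$$\Delta(x',y)\le C(\chi/m_0)s^{-1/3}\le Cs^{-1/3}.\qquad\square$$

## Appendix B: Proof of Theorem 1

Apply the Proposition with $R=t+2/t+1$. Since $q_0=0$, the function $v\mapsto\vartheta(\sqrt v)$ is smooth on $[0,\infty)$. The first three derivatives of $G_0$ are therefore bounded on every ball, independently of the dimension. Put
$$T(y)=g+\nabla G_0(y)=g+\frac\kappa D\,\vartheta(\|y\|_Q)\,Qy .$$
We have $Qy^t=Dy^t$ and $\|y^t\|_Q=t$. Equation (7) and part (b) give
$$|T(y^t)-y^t|+\|y^t\|_3\le C\varepsilon_s .$$

The Hessian of $G_0$ at $y^t$ has eigenvalue $\kappa(t\vartheta)'=1-A'(t)$ along $y^t$. This is nonnegative, because $t\vartheta$ is increasing by (5). On the orthogonal complement, the eigenvalues are among $0$, $\kappa\vartheta(t)$ and $(1+c^2)\kappa\vartheta(t)$. By (8), the Hessian has norm at most some $\theta_0<1$.

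**Dynamics.** Suppose that $|y-y^t|=\rho\le r$, and that a state $\tilde x$ satisfies $\Delta(\tilde x,y)\le\varepsilon_s$. By (3), for all $z$,
$$G(y+z)\ge G(y)+(y(\tilde x)-g)\cdot z-\varepsilon_s. \tag{B1}$$
Choose $z$ along $y(\tilde x)-T(y)$, with length $h=\rho^{3/2}+\varepsilon_s^{1/2}$. For small $r$ and large $s$, the cubic bound in (a) applies at both $y$ and $y+z$. At both points, $\|\cdot\|_3\le C\varepsilon_s+\rho+h$. Replacing $G$ by $G_0$ in (B1) and expanding to second order gives
$$h\,|y(\tilde x)-T(y)|\le C\big[\varepsilon_s+(\rho+h)^3+h^2\big].$$
Hence $|y(\tilde x)-T(y)|\le C(\rho^{3/2}+\varepsilon_s^{1/2})$. Expanding $T$ about $y^t$, we obtain for small $r$
$$\rho(\tilde x)\le\theta_0\rho+C\rho^{3/2}+C\varepsilon_s^{1/2}\le\frac{1+\theta_0}2\,\rho+C\varepsilon_s^{1/2}. \tag{B2}$$
By (c), we may take $y=y(x)$ and $\tilde x=x'$. This proves (i).

**Energy.** Let $\Psi_0(y)=g\cdot y-|y|^2/2+G_0(y)$, so that $\nabla\Psi_0(y)=T(y)-y$. By (4), $\mathcal E(x)\le\Psi(y(x))$. Part (a) and Taylor's formula therefore give, for small $r$ and all $x\in\mathcal B$,
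$$\mathcal E(x)\le\Psi_0(y^t)-\frac{1-\theta_0}4\,\rho(x)^2+C\varepsilon_s. \tag{B3}$$
The state $\tilde x_i=\operatorname{sgn}(S_i+X_i\cdot y^t)$ has $\Delta(\tilde x,y^t)=0$. It lies in $\mathcal B$ by (B2). By (4) and (a),
$$\mathcal E(\tilde x)\ge\Psi_0(y^t)-C\varepsilon_s. \tag{B4}$$

Among the maximizers of $\mathcal E$ on $\mathcal B$, let $x^t$ have the largest number of components equal to $+1$. Equations (B3) and (B4) give $\rho(x^t)\le C\varepsilon_s^{1/2}$. By (d), all single-flip neighbors of $x^t$ lie in $\mathcal B$ for large $N$. Flipping neuron $i$ changes $\mathcal H$ by $2x_i\sum_{j\ne i}J_{ij}x_j$. Thus every neuron of $x^t$ agrees with its field, and equals $+1$ when the field vanishes. This proves (ii).

By (d), a single-flip path leaving $\mathcal B$ visits the shell $r/2\le\rho\le r$. There (B3) and (B4) give an energy excess of at least $Nm_0^2(1-\theta_0)r^2/32$ for large $s$. This proves (iii).

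Finally,
$$\Psi_0(y^t)=\frac1D\int_0^t(\gamma-A(u))\,du+O(\varepsilon_s).$$
Together with (B3), (B4), part (b) and $\sqrt s\,m_0\to a$, this proves (iv). $\square$

## Appendix C: Proofs of Theorems 2 and 3

**Proof of Theorem 2.** For $L=1$, the Fourier series in (5) alternates with decreasing terms, so $\vartheta<1$. By (6), $A>0$ and the second condition in (8) always holds. Also $A(0+)=0$, $A(\infty)=\infty$ and $A'=1-\kappa f$.

We claim that $f$ increases from 0 to its maximum and then decreases to 1. The limits follow from the two series in (5). The first series gives
$$f'(t)=4\sum_{k=1,3,\dots}k^2t^{-6}(k^2-3t^2)\,\varphi(k/t),$$
which is positive for $t\le1/\sqrt3$. With $v=\pi^2t^2$, the second series gives $f'(t)=2\pi^2t\,e^{-v/2}\Theta(v)$, where
$$\Theta(v)=3-v+\sum_{j\ge2}(-1)^j\Theta_j(v),\qquad \Theta_j(v)=j^2(j^2v-3)\,e^{-(j^2-1)v/2}.$$
For $v\ge3$, every $\Theta_j$ is decreasing, and
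$$\sum_{j\ge3}|\Theta_j'|\le\sum_{j\ge3}\tfrac12j^6v\,e^{-(j^2-1)v/2}<0.01 .$$
So $\Theta$ decreases strictly to $-\infty$ on $[3,\infty)$. Since $\pi^2/3>3$, the derivative $f'$ changes sign exactly once. This proves the claim, and shows that $f_*>1$.

By (6), $1/\kappa$ increases from 1 to $\infty$ with $c$. Thus $A'$ has the sign pattern $+,-,+$ for $c<c_*$, and $A$ is strictly increasing for $c\ge c_*$. This proves (i) and (iii).

The integral in (ii) is positive at $\gamma_-$ and negative at $\gamma_+$. Its derivative in $\gamma$ is $-(t_2-t_1)<0$. Theorem 1(iv) now proves (ii).

For (iv), let $x$ be such a fixed point. Put $y=y(x)$ and $z=y-T(y)$. Then $|z|\le C$. Since $Q$ acts within clusters, $\|z\|_3\le C(\|y\|_3+\varepsilon_s)$. By (c), inequality (B1) holds with $\tilde x=x$. Apply it to the increment $hz$, for a small constant $h$, and use the first bound in (a) with radius $R+1$. This gives
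$$h|z|^2\le C(\varepsilon_s+\|y\|_3)+Ch^2|z|^2 .$$
As $\|y\|_3^3\le\delta'R^2$, the vector $z$ is arbitrarily small when $\delta'$ is small and $s$ is large.

Let $t=\|y\|_Q$, so that $(I-\kappa\vartheta(t)Q)y=g+z$. The matrix on the left has a uniformly bounded inverse, because $(1+c^2)\kappa<1$ and $\vartheta<1$. By (b), $y$ is therefore close to
$$\frac{\gamma}{1-\kappa\vartheta(t)}\,\frac{\Pi g}{|\Pi g|}.$$
Taking $\|\cdot\|_Q$ shows that $A(t)$ is close to $\gamma$. By compactness, $t$ is close to a root, and (iv) follows. $\square$

**Proof of Theorem 3.** Put $A_0(t)=t(1-\vartheta(t))$. We construct, by induction on $L$, parameters and points $0<u_1<v_1<\dots<u_L<v_L$ such that
$$A_0(u_k)>\tfrac14>A_0(v_k),\qquad1\le k\le L. \tag{C1}$$
For $L=1$, take $u_1=1/2$ and $v_1=2$. Indeed $A_0(1/2)>0.28$ and $A_0(2)\le4e^{-2\pi^2}$.

Suppose that (C1) holds at depth $L$, with corresponding $D$, $V$ and $\vartheta$. Insert a new second level with odd branching number $d\ge5$, and move the old levels $\ell\ge2$ down by one. The new block size is $dD$. Choose the new reversal mean $\omega$ so that
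$$e^{-\omega(1-\cos(2\pi/d))}=\frac1{dD}.$$
Writing $\chi(u)=\mathrm E\cos(uV)\in(0,1]$, we obtain from (5)
$$\vartheta_{\rm new}(t)=\sum_{j\in\mathbb Z}(-1)^j\,(dD)^{-\sin^2(\pi j/d)/\sin^2(\pi/d)}\;\chi\Big(\frac{\pi j}{dD}\Big)\exp\Big(-\frac{\pi^2j^2t^2}{2d^2D^2}\Big).$$

First fix $t$ and let $d\to\infty$. The terms with $d\mid j$ sum exactly to $\vartheta(t)$. If $j\equiv k\pmod d$ with $0<|k|<d/2$, the power of $dD$ is at most $(dD)^{-4k^2/\pi^2}$. The Gaussian factors have a uniformly bounded sum over each residue class. Hence $\vartheta_{\rm new}(t)\to\vartheta(t)$, and the old inequalities (C1) survive.

Next put $t=dDv$ with $v>0$ fixed. For $j=\pm1$, the power of $dD$ equals $1/(dD)$. For $2\le|j|<d/2$ it is at most $(dD)^{-2}$, because $\sin^2(2\pi/d)\ge2\sin^2(\pi/d)$. The terms with $|j|>d/2$ have an exponentially small sum in $d$. Therefore
$$t\,[1-\vartheta_{\rm new}(t)]\to2v\,e^{-\pi^2v^2/2}.$$
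The limit exceeds $1/4$ at $v=1/\pi$ and is below $1/4$ at $v=2$. For large $d$, the points $u_{L+1}=dD/\pi$ and $v_{L+1}=2dD$ complete the induction.

Now fix these parameters. For large $t$, the term $j=1$ dominates the sum in (5), so $A_0$ is positive and tends to zero. Enlarge $v_L$ so that $0<A_0<1/4$ on $[v_L,\infty)$. We have $A=(1-\kappa)t+\kappa A_0$, and $\kappa\to1$ as $c\to0$. Choose $c>0$ so small that, for all $\gamma$ near $1/4$,
$$A(u_k)>\gamma>A(v_k)\quad\text{for all }k,\qquad (1+c^2)(1-\gamma/v_L)<1 .$$
By Sard's theorem, we can take such a $\gamma$ that is not a critical value of $A$. Since $A(0+)=0$ and $A(\infty)=\infty$, there is a root with $A'>0$ in each of the $L+1$ intervals
$$(0,u_1),\ (v_1,u_2),\ \dots,\ (v_{L-1},u_L),\ (v_L,\infty).$$
At the first $L$ roots, $\kappa\vartheta=1-\gamma/t<1-\gamma/v_L$. At the last root, $\vartheta<1$. So (8) holds at all of them. Stable roots persist under small changes of the parameters, by the implicit function theorem. Theorem 1 completes the proof. $\square$

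## Appendix D: Proof of Theorem 4

Define
$$M(t)=\frac ts\,\mathrm E\Big[S\operatorname{erf}\frac S{\sqrt2\,t}\Big],\qquad I(t)=2\,\mathrm E\varphi(S/t).$$
Equations (9) become $\sigma=M$, $U=I/M$ and
$$\frac1{\alpha(t)}=\sum_\nu\frac{\lambda_\nu^2}{(M-\lambda_\nu I)^2}\qquad\text{where }M>\lambda_1I .$$
Extend $\alpha(t)$ continuously by zero where $M\le\lambda_1I$. Note that $\alpha(0+)=0$ and $I'>0$.

Take $b^2=1/(2(s-1))$, so that $\lambda_1=3/2$. We will show that $\alpha$ is positive at $t=3/5$ and $t=6/5$, and that
$$\alpha'(3/5)<0<\alpha'(6/5). \tag{D1}$$

The sign of $\alpha'$ is that of $M'-\bar\lambda I'$, where $\bar\lambda$ is the mean of the $\lambda_\nu$ with weights $\lambda_\nu^2/(M-\lambda_\nu I)^3$. These weights divided by $\lambda_\nu$ increase with $\lambda_\nu$. Hence
$$1+\frac1{4(s-1)}=\frac{\sum\lambda_\nu^2}{\sum\lambda_\nu}\le\bar\lambda\le\frac32. \tag{D2}$$

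**The law of $|S|$.** For odd $k>0$, put $P_k=\Pr(|S|=k)$ and $r_k=P_k/P_1$. With $\tanh\beta=b$, the probability $P_k$ is proportional to $\binom s{(s+k)/2}\cosh k\beta$. Using $\tanh k\beta\le kb$, we find for $k\le s-2$
$$\frac{r_{k+2}}{r_k}\le\frac{(s-k)(2s+2k-1)}{(s+k+2)(2s-3)}\le1 .$$
The first inequality is an equality at $k=1$. Thus all $r_k\le1$, and
$$1-r_3=\frac{4(s-2)}{(s+3)(2s-3)},$$
which is at least $1/(s+1)$ for $s\ge5$.

Put $j=(s-1)/2$ and $u=4^{-j}\binom{2j}j$. Condition on the root being $+1$, and let $S'$ be the sum of $s-1$ of the patterns. Then
$$\frac{\mathrm E|S|}s=\Pr(S'=0)+b\,[\Pr(S'>0)-\Pr(S'<0)].$$
Here $\Pr(S'=0)=u(1-b^2)^j=(s+1)P_1/(2s)$. The bracket vanishes at $b=0$ and has $b$-derivative $(s-1)u(1-b^2)^{j-1}$. Therefore
$$\Lambda:=\frac{\mathrm E|S|}{P_1}=\frac{s+1}2\Big[1+\frac1{2b}\int_0^b\frac{(1-v^2)^{j-1}}{(1-b^2)^j}\,dv\Big].$$
By Bernoulli's inequality, the integrand lies between $1+b^2+(j-1)(b^2-v^2)$ and $4/3$. It follows that
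$$\frac{19s+20}{24}\le\Lambda\le\frac{5(s+1)}6 .$$
For $s=3$, we have $\Lambda=10/3$ and $r_3=7/9$.

**The two signs.** Put $E_k=2\varphi(k/t)$, $F_k=2k\Phi(-k/t)$, $a_k=F_k+k^2E_k/t$ and $h_k=k^2E_k/t^3$. With sums over positive odd $k$,
$$\frac{sM}{P_1}=t\Big(\Lambda-\sum r_kF_k\Big),\qquad \frac I{P_1}=\sum r_kE_k,$$
$$\frac{sM'}{P_1}=\Lambda-\sum r_ka_k,\qquad \frac{I'}{P_1}=\sum r_kh_k .$$
Standard values of the normal distribution give the following bounds.

| $t$ | $\sum E_k$ | $\sum F_k$ | $a_1$ | $a_3$ | $\sum_{k\ge5}a_k$ | $h_1$ | $h_3$ | $\sum_{k\ge5}h_k$ |
|---|---|---|---|---|---|---|---|---|
| $3/5$ | $<0.2$ | $<0.45$ | $>0.427$ | | | $>0.921$ | | |
| $6/5$ | $<0.6$ | $<0.45$ | $<0.875$ | $<0.301$ | $<0.003$ | $<0.3263$ | $<0.1826$ | $<0.002$ |

At both points, $M/P_1>0.79\,t>\frac32\sum E_k$. Hence $M>\lambda_1I$ and $\alpha>0$.

At $t=3/5$, the lower bound in (D2) gives
$$\frac{s(\bar\lambda I'-M')}{P_1}\ge0.921\Big(s+\frac14\Big)-\frac{5(s+1)}6+0.427\ge0.087s-0.177>0 .$$
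At $t=6/5$, the upper bound gives
$$\frac{s(M'-\bar\lambda I')}{P_1}\ge\Lambda-0.878-0.301r_3-\frac{3s}2\,(0.3283+0.1826r_3).$$
For $s=3$, the right side exceeds $0.1$. For $s\ge5$, it is at least
$$0.025s-0.346+0.27(s+1)(1-r_3)>0.04 .$$
This proves (D1).

**Conclusion.** By (D1), the minimum of $\alpha(t)$ on $[3/5,6/5]$ is strictly below both endpoint values. Choose a non-critical level above this minimum and below both endpoint values. The curve crosses this level upward in $(0,3/5)$ and again in $(3/5,6/5)$. This gives two solutions with $\alpha'(t)>0$ and $\lambda_1U<1$.

Before symmetry is imposed, the overlap equations are
$$m^\nu=\mathrm E\Big[\xi^\nu\operatorname{erf}\frac{\sum_{\nu'}\xi^{\nu'}m^{\nu'}}{\sqrt2\,\sigma}\Big].$$
A perturbation that sums to zero leaves $U$ and $\sigma$ unchanged to first order. It is multiplied by
$$\frac2\sigma\,\mathrm E\big[\varphi(S/t)(1-\xi^1\xi^2)\big]=\frac2\sigma\,\mathrm E\Big[\varphi(S/t)\,\frac{s^2-S^2}{s(s-1)}\Big].$$
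This factor is nonnegative and at most $(s+1)U/s<8/9$. All the strict inequalities persist near the chosen $(b,\alpha)$, by the implicit function theorem. $\square$
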